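# Quantized pumping and one-way reflection in deeply modulated superradiance lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Phase-modulated coupling fields turn a thermal vapor into a Floquet superradiance lattice. Its transport has so far been studied at weak coupling, where localization requires fine tuning and chirality is a perturbative effect in selected velocity classes. Here we show theoretically that the same Hamiltonian has a strong-coupling regime with quantized transport. In each period an excitation moves by four times the winding number of the two instantaneous detunings. The pump operates on a plateau of Doppler shifts that can cover the thermal distribution, and borders a phase of dynamic localization that needs no fine tuning. We obtain the limiting reflectivities of an optically thick cell in closed form, including decay. They are independent of temperature and can approach one for light incident from one side and zero for the other. An exact identity, valid at every modulation depth, relates the reflected field to the parity of the lattice state.

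---

An atomic ensemble that absorbs a photon keeps its momentum in a timed Dicke state and can return it by directional emission [1]. Coupling lasers link such states into a tight-binding chain, the superradiance lattice (SL) [2], which survives at room temperature [3]. Xu *et al.* [4] modulated the phases of two counterpropagating coupling fields and observed dynamic localization, delocalization and chiral currents in a thermal vapor. They worked with a hopping $\Omega$ below the modulation frequency $\delta$. Each resonance then belongs to a narrow velocity class, and localization occurs at isolated zeros of Bessel functions. The chirality arises from a hopping of order $\Omega^2/\delta$, whose sign is compared with the signal. Quantized pumping at strong coupling was left open.

Later work isolated single velocity classes by optical pumping [5] and read the sign of the Chern number of a modulated honeycomb SL from atoms at rest [6]. Nonreciprocal transmission has been obtained with static dressing [7,8]. To our knowledge, quantized transport has been neither derived nor observed in a thermal SL.

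Here we show that deep modulation quantizes the transport of the lattice in Ref. [4], and that the vapor can then become a one-way mirror for continuous light. We build on known ideas. Alternating rapid passages transfer momentum in optical-force and cooling schemes [9–11], and the outcome of adiabatic passage is topological [12]. Two counterpropagating pulses recall a stored photon backward from a Doppler-broadened gas [13], as explained by time reversal [14], and these pulses may be chirped [15]. Our contributions are a controlled reduction of the continuously driven lattice, its winding-number phase diagram, the steady-state reflectivities in each phase, and an exact parity identity for the full lattice.

*Setup and theoretical model.* We use the Λ configuration of Ref. [4] and set $\hbar=\delta=1$, so the period is $T=2\pi$. Site $|j\rangle$ carries momentum $jk$. Odd sites belong to the excited level $b$ and even sites to the metastable level $a$. For atoms with Doppler shift $u=kv$,

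$$H(t)=uJ+\Omega\sum_{\sigma=\pm}\left(e^{-i\theta_\sigma(t)}X_\sigma+\mathrm{H.c.}\right),\tag{1}$$

where $J|j\rangle=j|j\rangle$ and $X_\pm=\sum_m|2m\rangle\langle 2m\pm1|$. The phases are $\theta_\pm=f\vartheta_\pm(t)$, with depth $f$ and smooth periodic waveforms. Ref. [4] uses

$$\vartheta_\pm=\sin(t\pm\phi/2).\tag{2}$$

Only sites $\pm1$ are phase matched to the weak probe fields $E_\pm$, which travel along $\pm x$ in a cell $0<x<L$. The amplitudes $\psi_j(x,u,t)$ obey the linear Maxwell–Bloch equations

$$\partial_t\psi=-(iH+\Gamma)\psi+ig\left(E_+|1\rangle+E_-|{-1}\rangle\right),\qquad \pm\partial_xE_\pm=ig\,\overline{\psi_{\pm1}}.\tag{3}$$

The bar is the velocity average and $g>0$ is the collective coupling. The amplitude decay rate $\Gamma$ equals $\gamma_a$ on even sites and $\gamma_b$ on odd sites, and we take $\gamma=\min(\gamma_a,\gamma_b)>0$. The probe and coupling wave numbers are taken equal, and the transit time of light is neglected. The stored excitation is $\|\psi\|^2=\int_0^Ldx\sum_j\overline{|\psi_j|^2}$.

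*Reflection and lattice parity.* The waveforms (2) have the mirror property $\theta_-(t_m+s)=\theta_+(t_m-s)$ at $t_m=\pi/2$ mod $\pi$. Define the lattice parity $Q=\sum_j(-1)^j|{-j}\rangle\langle j|$.

**Result 1.** Let the modulation have this mirror property, and let a pulse $E(t)$ enter from the left before $t_m$. For any $\Omega$, $f$, $L$, decay rates and velocity distribution,

$$\int_0^\infty E^*(t_m-s)\,E_-(0,t_m+s)\,ds=\langle\psi(t_m)|Q|\psi(t_m)\rangle.\tag{4}$$

The derivation is in Supplement A. By the Cauchy–Schwarz inequality, a pulse of unit energy is reflected with efficiency at least $\langle Q\rangle^2$. If the excitation is on site $0$ at $t_m$ with probability $p_0$, then $\langle Q\rangle\ge2p_0-1$. Efficient reflection therefore only requires bringing the excitation to site $0$. The modulation then rephases all velocities exactly.

*Quantized pumping and dynamic localization.* We now take $f$ large at fixed

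$$\lambda=\Omega^2/f,$$

so that the hopping far exceeds the modulation frequency. To allow Doppler shifts as large as the frequency sweep, we write $u=f\xi+u'$. The instantaneous detunings of the two beams are $f\omega_\pm\pm u'$, with

$$\omega_\pm(t)=\dot\vartheta_\pm(t)\pm\xi .$$

We assume the generic situation: the closed curve $(\omega_+,\omega_-)$ avoids the origin, and $\omega_+$, $\omega_-$ and $\omega_+-\omega_-$ have only simple zeros. A zero $t_k$ of $\omega_\pm$ is a *± crossing*, and the interval between consecutive crossings is a *window*. Let $N$ be the number of crossings per period.

Supplement B shows that the dynamics reduces to Landau–Zener kicks at the crossings. Each kick acts on the bonds of the resonant beam and transfers the excitation with probability

$$P_k=1-e^{-2\pi\lambda/|\dot\omega(t_k)|}.\tag{5}$$

We set $\epsilon=\max_k\sqrt{1-P_k}$, which is exponentially small in $\lambda$.

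Let $\nu$ be the counterclockwise winding number of the curve $(\omega_+,\omega_-)$ about the origin. Let $q(t)=\lfloor(2/\pi)\arg(\omega_++i\omega_-)\rfloor$ count its quadrants, with the argument continued in time.

**Result 2.** Omit decay, let $u'$ be bounded, and let $t_0$ lie inside a window. The propagator over $n$ periods differs in operator norm by at most $n[\sqrt2N\epsilon+O(f^{-1/8})]$ from a unitary that acts, up to phases, as

$$|j\rangle\ \longrightarrow\ \left|\,j+(-1)^{j+q(t_0)}\,4\nu n\right\rangle .\tag{6}$$

The proof is in Supplement C. The two sublattices move in opposite directions by $2\nu$ unit cells per period. Their limiting Floquet phases wind $\pm2\nu$ times across the real-space Brillouin zone, which is the invariant of a Floquet pump [16]. The Doppler energy $uJ$ changes at the rate $\pm2\nu(2u)\delta/2\pi$. This is the form of topological frequency conversion [17] between the Bloch frequency $2u$ and the modulation.

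For $\nu=0$ every excitation returns to its site after each period. This dynamic localization holds on an open set of waveforms and velocities.

For the waveforms (2) the curve is an ellipse, and the Doppler shift moves its center to $(\xi,-\xi)$. Restoring $\delta$,

$$\nu=\begin{cases}\operatorname{sgn}(\sin\phi), & |kv|<f\delta\,|\sin(\phi/2)|,\\[2pt] 0,& |kv|>f\delta\,|\sin(\phi/2)|,\end{cases}\tag{7}$$

for $\sin\phi\ne0$. The discrete resonances $kv=n\delta$ of Ref. [4] are thus replaced by a plateau whose width grows with $f$. The localization measurements of Ref. [4] were made at $\phi=\pi$, on the boundary between $\nu=1$ and $\nu=-1$.

*Phase diagram of one-way reflection.* Let $u'$ have any fixed distribution, for example a Maxwell distribution at any temperature. A vapor at rest has $\xi=0$. Detuning the two coupling beams in opposite directions is equivalent to a drift of the vapor and sets $\xi\ne0$.

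We send a continuous probe from the left with detuning $\Delta=f\xi+\Delta_0$, or from the right with detuning $-\Delta$, as paired in Ref. [4]. The reflectivities $R$ and $R'$ are the respective period-averaged reflected powers, summed over sidebands, for unit incident power.

Light from the left that is absorbed in a window ending with a $+$ crossing moves from site $1$ to site $0$. If a $-$ crossing follows, the excitation reaches site $-1$, rephases and radiates backward. Light from the right absorbed in the same window is pumped to sites $-2,-3,\dots$, which do not radiate. Decay enters through

$$h(\ell)=\frac1T\int_0^\ell e^{-4\gamma_bs}\,ds=\frac{1-e^{-4\gamma_b\ell}}{8\pi\gamma_b}.$$

**Result 3.** Let the $+$ and $-$ crossings alternate, and let $\ell_k$ be the successive window lengths. For every velocity distribution and every $\Delta_0$,

$$\limsup_{L\to\infty}\ \limsup_{f\to\infty}\ \left|\sqrt R-\sqrt{R_\infty}\right|\le\frac{2N\epsilon}{\sqrt{\gamma T}\,(1-e^{-\gamma T})},\tag{8}$$

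$$R_\infty=\sum_ke^{-2\gamma_a\ell_{k+1}}\,h\big(\min(\ell_k,\ell_{k+2})\big).\tag{9}$$

The sum runs over the windows of one period that end with a $+$ crossing. The same holds for $R'$, with the windows that end with a $-$ crossing.

For the waveforms (2) with $0<\phi<\pi$, Eq. (8) also holds outside the plateau. With $\beta=\arcsin|\xi|$, the complete phase diagram is as follows.

| Phase | Range | $R_\infty$ | $R'_\infty$ |
|---|---|---|---|
| Pumping | $2\beta<\phi$ | $2e^{-2\gamma_a\phi}\cosh(4\gamma_a\beta)\,h(\pi-\phi)$ | $2e^{-2\gamma_a(\pi-\phi)}h(\phi-2\beta)$ |
| Localized | $\phi<2\beta<\pi$ | $e^{-2\gamma_a(2\beta+\phi)}h(\pi-2\beta)$ | $e^{-2\gamma_a(2\beta-\phi)}h(\pi-2\beta)$ |
| No crossings | $\lvert\xi\rvert>1$ | $0$ | $0$ |

The proof is in Supplement D. When decay during a period is negligible, the pumping phase has

$$R_\infty=1-\frac\phi\pi,\qquad R'_\infty=\frac{\phi-2\beta}{\pi},\tag{10}$$

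and the localized phase has $R_\infty=R'_\infty=1/2-\beta/\pi$. Thus $R_\infty$ is constant across the plateau. The chiral signal $R_\infty-R'_\infty$ jumps from $1-\phi/\pi$ to zero at its edge, which makes the change of $\nu$ visible.

Choose $\phi$ and the decay rates small, and then $\lambda$, $L$ and $f$ large in this order. Equations (8) and (10) then put $R$ arbitrarily close to one and $R'$ arbitrarily close to zero, at any temperature and without velocity selection.

The constant in Eq. (8) is crude, but the first echo is known exactly at every $\lambda$ once $f\to\infty$. For a pulse confined to one window, its energy is $P_kP_{k+1}$ times the ideal value. At $\xi=0$ and $\lambda=1/2$ this factor is $0.92$.

For orientation, take $\delta/2\pi=80$ MHz, $\gamma_b/2\pi=2.9$ MHz, negligible $\gamma_a$, $\xi=0$ and $\phi=\pi/10$. The table gives $R_\infty\approx0.74$ and $R'_\infty\approx0.10$. A plateau of $\pm500$ MHz needs $f\approx40$, and $\lambda=1/2$ then means $\Omega/2\pi\approx360$ MHz. These numbers evaluate limiting formulas and are not certified at that $f$. The sweep is also comparable to the rubidium hyperfine splittings, so additional levels would matter in that atom.

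In conclusion, deep modulation turns the perturbative chiral currents of Floquet SLs into a quantized pump, and their fine-tuned localization into an extended phase. Both have closed-form signatures in the reflection of a thermal vapor. Result 1 is exact, whereas Results 2 and 3 are asymptotic. Result 3 holds the Doppler width fixed as $f$ grows. For widths comparable to $f\delta$ we expect the probe detuning alone to scan the phase diagram, but we have not proved this.

## Supplemental Material

### A. Input–output form and the parity identity

Integrating the field equations in (3) gives

$$\dot\psi=A(t)\psi+iBE^{\rm in},\qquad E^{\rm out}=E^{\rm in}+iB^\dagger\psi,\qquad A=-iH-\Gamma-D.$$

Here $B=(B_+,B_-)$, and $B_\pm$ is the vector $g|{\pm1}\rangle$, constant in $x$ and $u$. The operator $D=D_++D_-$ acts on sites $1$ and $-1$ as

$$D_+\psi_1=g^2\int_0^x\overline{\psi_1}\,dx',\qquad D_-\psi_{-1}=g^2\int_x^L\overline{\psi_{-1}}\,dx'.$$

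It is bounded by $g^2L$ and satisfies $D+D^\dagger=BB^\dagger$. Hence

$$\frac{d}{dt}\|\psi\|^2=|E^{\rm in}|^2-|E^{\rm out}|^2-2\langle\psi|\Gamma|\psi\rangle.\tag{S1}$$

The propagator $\mathcal U$ of $A$ therefore obeys $\|\mathcal U(t,t')\|\le e^{-\gamma(t-t')}$, and a stored state can radiate at most the energy $\|\psi\|^2$.

The parity satisfies $QJQ=-J$, $QX_\pm Q=-X_\mp$, $Q\Gamma Q=\Gamma$, $QDQ=D^\dagger$ and $QB_-=-B_+$. The mirror property gives $QH(t_m+s)Q=-H(t_m-s)$, so

$$QA(t_m+s)Q=A(t_m-s)^\dagger .$$

Put $F(s)=\mathcal U(t_m,t_m-s)$. Then $dF^\dagger/ds=A(t_m-s)^\dagger F^\dagger$, and uniqueness of solutions gives $\mathcal U(t_m+s,t_m)=QF(s)^\dagger Q$. Consequently

$$\psi(t_m)=i\int_0^\infty F(s)B_+E(t_m-s)\,ds,\qquad E_-(0,t_m+s)=-iB_+^\dagger F(s)^\dagger Q\,\psi(t_m).$$

Multiplying the second relation by $E^*(t_m-s)$ and integrating yields Eq. (4).

### B. Reduction to Landau–Zener kicks

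Let $U$ be the single-atom propagator of $H-i\Gamma$. Let $Z$ equal $+1$ on odd sites and $-1$ on even sites. In each window define $S(t)$ by $\dot S=\lambda(1/\omega_++1/\omega_-)$, with $S=0$ at the midpoint.

**Lemma.** For $t$ and $t'$ inside windows, and uniformly for bounded $u'$,

$$U(t,t')=\Lambda(t)\,U_K(t,t')\,\Lambda(t')^\dagger+O(f^{-1/8}),\qquad\Lambda(t)=e^{-if\xi Jt-iS(t)Z}.\tag{S2}$$

The propagator $U_K$ evolves with $u'J-i\Gamma$ inside windows and applies a unitary $K_k$ at $t_k$. Each $K_k$ is independent of $u'$. It consists of identical $2\times2$ blocks on the bonds of the resonant beam, with transfer probability (5).

*Proof.* In the interaction picture of $uJ$, the Hamiltonian is $H_I=H_++H_-$, where

$$H_\sigma=\Omega(\tilde X_\sigma+\tilde X_\sigma^\dagger),\qquad \tilde X_\sigma=e^{-i(\theta_\sigma+\sigma ut)}X_\sigma .$$

Let $d(t)$ be the distance to the nearest crossing, with $d=1$ if there is none. Put $w=f^{-3/8}$ and define the anti-Hermitian operators

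$$Y_\sigma=\frac{\Omega}{f\omega_\sigma}\left(\tilde X_\sigma-\tilde X_\sigma^\dagger\right).$$

*Away from crossings, $d\ge w$.* Since the zeros are simple,

$$\|Y_\sigma\|=O(f^{-1/2}d^{-1}),\qquad i\dot Y_\sigma=H_\sigma+O(f^{-1/2}d^{-2}).$$

The substitution $\psi=e^Y\chi$, with $Y=Y_++Y_-$, gives the generator

$$e^{-Y}(H_I-i\Gamma)e^Y-ie^{-Y}\partial_te^Y=\tfrac12[H_I,Y]-i\Gamma+O(f^{-1/2}d^{-2}).$$

The integrated remainder and $e^Y-1$ are both $O(f^{-1/2}/w)=O(f^{-1/8})$.

Using $X_\sigma X_{\sigma'}=0$ and $[X_\sigma,X_\sigma^\dagger]=-Z$, we find

$$\tfrac12[H_I,Y]=\dot S\,Z+C(t).$$

The Hermitian term $C$ contains products of one operator from each beam. These oscillate with phase velocity $\pm f(\omega_+-\omega_-)$. Their remaining coefficients are $O(d^{-1})$, with derivatives $O(d^{-2})$.

The stationary points of this phase are nondegenerate and lie away from the crossings. Near them, van der Corput's lemma [18] bounds the integral of $C$ by $O(f^{-1/2})$. Elsewhere, integration by parts gives $O(1/fw)$. Thus a primitive $G$ of $C$ is $O(f^{-1/2})$.

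The substitution $\chi=e^{-iG}\chi'$ removes $C$ and leaves an error $O(f^{-1/2}d^{-1})$, whose integral is $O(f^{-1/2}\ln f)$. By Duhamel's formula, the evolution is generated by $\dot SZ-i\Gamma$ up to an error $O(f^{-1/8})$.

*Near a crossing of beam $\sigma$, $|t-t_k|\le w$.* Transform only with $Y_{-\sigma}=O(f^{-1/2})$. The generator becomes $H_\sigma+O(1)$, and dropping the bounded part costs $O(w)$.

Freezing the factor $e^{-i\sigma u't}$ at $t_k$ costs $O(\Omega w^2)=O(f^{-1/4})$. The frozen factor is exactly the interaction-picture phase of a kick that is independent of $u'$.

What remains is the same two-level problem on every bond of beam $\sigma$. A diagonal phase change puts the detuning $f\omega_\sigma(t)$ on the diagonal. Linearizing it then costs $O(fw^3)=O(f^{-1/8})$.

Rescaling time by $\sqrt f$ gives a Landau–Zener problem with coupling $\sqrt\lambda$ and slope $\dot\omega_\sigma(t_k)$, on an interval of half-length $f^{1/8}$. The transformation used away from crossings shows that the omitted tails change the moduli of its matrix elements by $O(f^{-1/8})$. On the infinite interval the transfer probability is (5) [19].

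We adjust the moduli to these exact values and absorb the phases $S(t_k\pm w)$ into $K_k$. Multiplying the finitely many pieces gives (S2). ∎

### C. Winding number and displacement

Let $K_k^0$ be the perfect swap with the same off-diagonal phases as $K_k$. Each block of $K_k^{0\dagger}K_k$ lies in SU(2) and has trace $2\sqrt{P_k}$. Hence

$$\|K_k-K_k^0\|^2=2-2\sqrt{P_k}\le2\epsilon^2.\tag{S3}$$

Replacing every kick by its swap defines the *ideal lattice*. By (S2) and (S3), the error per period is at most $\sqrt2N\epsilon+O(f^{-1/8})$. Errors of unitaries add over periods.

In the ideal lattice each site follows a single path $j(t)$. A $+$ crossing exchanges sites $2m$ and $2m+1$, and it exchanges quadrants $2r$ and $2r+1$. A $-$ crossing exchanges sites $2m$ and $2m-1$, and quadrants $2r$ and $2r-1$.

At either kind of crossing, $j$ and $q$ therefore change by the same amount if $j+q$ is even, and by opposite amounts if it is odd. The parity of $j+q$ is conserved, so

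$$j(t)-j(t_0)=(-1)^{j(t_0)+q(t_0)}\,[q(t)-q(t_0)].\tag{S4}$$

Since $q$ increases by $4\nu$ per period, Eq. (6) follows.

For the waveforms (2), the point $(y_+,y_-)=(\dot\vartheta_+,\dot\vartheta_-)$ traces the ellipse

$$y_+^2+y_-^2-2y_+y_-\cos\phi=\sin^2\phi,$$

with orientation fixed by $y_+\dot y_--y_-\dot y_+=\sin\phi$. The ellipse encloses $(-\xi,\xi)$ exactly when $|\xi|<|\sin(\phi/2)|$, which gives Eq. (7). The genericity assumptions fail only at $|\xi|=|\sin(\phi/2)|$ and $|\xi|=1$.

### D. Reflectivities

*Step 1: deep modulation.* The transformation $\Lambda$ commutes with $D$ and multiplies $E_\pm$ by phases, so it preserves all powers. In this frame the probe input has unit modulus and is independent of $f$.

The response kernel is $B^\dagger\mathcal U(t,t')B$. In its Dyson expansion in $D$, the atoms enter only through the averages $\overline{\langle i|U|j\rangle}$ with $i,j=\pm1$. These are bounded by one. By the Lemma, their differences from the kicked values vanish for almost all pairs of times as $f\to\infty$.

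The $n$th Dyson term is bounded by $(g^2L)^{n+1}(t-t')^n/n!$, and the full kernel by $g^2Le^{-\gamma(t-t')}$. Dominated convergence shows that the reflectivities of the true and kicked lattices differ by $o(1)$ at fixed $L$ and $\lambda$.

*Step 2: imperfect kicks.* For unit input power, Eq. (S1) bounds the steady state of the ideal lattice by $\|\psi^0\|^2\le1/2\gamma$. The difference between the kicked and ideal states evolves without optical input. At each crossing it receives the increment $(K_k-K_k^0)\psi^0$, whose norm is at most $\epsilon/\sqrt\gamma$ by (S3).

By (S1), an increment created at time $-\tau\le0$ contributes at most $e^{-\gamma\tau}\epsilon/\sqrt\gamma$ to the $L^2(0,T)$ norm of the output. One created during $(0,T)$ contributes at most $\epsilon/\sqrt\gamma$. The sum over all crossings is at most $2N\epsilon/[\sqrt\gamma(1-e^{-\gamma T})]$. Division by $\sqrt T$ gives the right side of Eq. (8), which is independent of $L$.

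*Step 3: one echo in a thick cell.* In the ideal lattice the paths (S4) decouple, because at any time each field couples to only one of them. Consider a path that stays on site $1$ for a time $\ell$, on site $0$ for a time $\tau$, and on site $-1$ for a time $\ell'$.

Within a window, decay is removed by scaling $\psi$ and $E_\pm$ with $e^{-\gamma_bt}$. Let $s$ be the time before the end of the first window. The scaled input $\mathcal E(s)$ has modulus $e^{-\gamma_bs}$ for $s<\ell$, and we extend it by zero up to $\max(\ell,\ell')$.

Let $V$ map this input to the stored state, and let $M$ map it to the transmitted field. Without decay, (S1) gives $V^\dagger V=1-M^\dagger M$. The generators on sites $1$ and $-1$ are $-iu'-D_+$ and its adjoint $iu'-D_-$. As in Supplement A, the retrieval map is therefore $-V^\dagger$. Site $0$ has no Doppler shift and contributes only $e^{-\gamma_a\tau}$. Up to a constant phase, the field emitted at a delay $s<\ell'$ into the last window is

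$$e^{-\gamma_a\tau}\,e^{-\gamma_bs}\,\big[(1-M^\dagger M)\mathcal E\big](s).\tag{S5}$$

In the Laplace domain, transmission multiplies the field by

$$\exp\left[-g^2L\ \overline{(p+iu')^{-1}}\right].$$

The average has a strictly positive real part on any line $\operatorname{Re}p>0$, for every velocity distribution. Plancherel's theorem and dominated convergence then give $\|M\mathcal E\|\to0$ on any finite interval as $L\to\infty$. The energy in (S5) tends to

$$T\,e^{-2\gamma_a\tau}\,h\big(\min(\ell,\ell')\big).\tag{S6}$$

If $\ell'=\ell$, the excitation left behind also vanishes, since $\|V\mathcal E\|^2-\|V^\dagger V\mathcal E\|^2\to0$.

With imperfect kicks and input in a single window, the only route to site $-1$ after two crossings is $1\to0\to-1$. The field (S5) is then multiplied by $\sqrt{P_kP_{k+1}}$, as stated in the main text.

*Step 4: summing the paths.* If the crossings alternate, every path is monotone and visits each of the sites $\pm1$ once. A path goes from $1$ to $-1$ exactly when its window on site $1$ ends with a $+$ crossing. Summing (S6) over these windows gives Eq. (9). Exchanging the two beams gives $R'_\infty$.

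For the waveforms (2), put $\alpha=\arcsin\xi$. The crossings are

$$t_+=\frac\pi2-\frac\phi2+\alpha,\quad\frac{3\pi}2-\frac\phi2-\alpha;\qquad t_-=\frac\pi2+\frac\phi2-\alpha,\quad\frac{3\pi}2+\frac\phi2+\alpha .$$

For $2\beta<\phi$ they alternate. Both windows ending with $+$ have length $\pi-\phi$, and those ending with $-$ have lengths $\phi\pm2\beta$. Equation (9) gives the first row of the table.

For $\phi<2\beta<\pi$ the cyclic order is $+,+,-,-$. The successive windows have lengths $\pi-2\beta$, $2\beta+\phi$, $\pi-2\beta$ and $2\beta-\phi$. By (S4), only one path visits both radiating sites, and it cycles through $1,0,-1,0$. Its stays on sites $1$ and $-1$ have equal length, so the remainder after the first echo vanishes as $L\to\infty$. By (S1), these remainders contribute a geometrically convergent sum that also vanishes. Equation (S6), with $\tau=2\beta+\phi$ for $R$ and $\tau=2\beta-\phi$ for $R'$, gives the second row.

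For $|\xi|>1$ there are no kicks, so no path connects sites $1$ and $-1$. This gives the last row and completes the proof of Result 3.
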